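\documentclass[twocolumn,aps,pra,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\nb}{\overline{n}}

\begin{document}
\title{Optimal bounds on the phase-space structure that survives a heat reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heat reservoir erases the interference pattern of a Wigner function, and small features are expected to disappear first. We turn this expectation into finite-time bounds that hold for every initial state, pure or mixed, whatever its energy. Let $s\le1$ be the noise accumulated from the reservoir, in vacuum units. An exact identity relates the Wigner function at resolution $s$ to the same function at resolution $1/s$. It implies that the integral of $|W|$ over the phase space of $m$ modes is at most $s^{-m/2}$. This is optimal within a factor $2/\pi$ at every such time, for every temperature and every $m$. For one mode, we prove that the patches of area at most $a$, of any shape, together carry a Wigner volume of at most $C(a/s)^2s^{-1/2}$, and that neither exponent can be improved. We also bound the surviving negativity by the linear entropy, with a logarithmic factor that we show to be necessary. A mixture of cat states and a single photon shows that the initial sizes of the negative patches do not determine how long the negativity lasts.
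\end{abstract}
\maketitle

\section{INTRODUCTION}

Interference between distant components of a quantum state covers its Wigner function $W$ with positive and negative patches. Their areas can lie far below the Planck scale, as in the compass state~\cite{Zurek}. The negativity $\delta=\int|W|-1$ measures the strength of this pattern~\cite{Kenfack}. Since no experiment is isolated, it matters how much of the pattern can outlast contact with an environment, and at which scales.

Akhtar \emph{et al.}~\cite{Akhtar} studied this question for a heat reservoir with mean photon number $\nb$, first for compass states and then for general pure states of one mode. They concluded that smaller features decay faster. Their central estimate is $\dot v/v\simeq-(2\nb+1)\pi/(\chi a)$ for a patch of volume $v$, area $a$, and shape factor $\chi$. It assumes a circular patch and a finite-difference approximation of the slope. Their inequalities for the negativity and the linear entropy concern instantaneous rates and require the patches of the state as input.

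Other results cover particular states or particular times. All negativity is gone at a fixed time, which for pure loss corresponds to transmissivity $1/2$, and pure non-Gaussian states keep some negativity until then~\cite{Diosi,Nugmanov}. The quadrature coherence scale sets the initial rate of purity loss~\cite{QCS}. Defining a decoherence time through that scale, Arnhem \emph{et al.}~\cite{Arnhem} recently showed that it is at most of order $(1+\delta)^{-2}$ for cubic Gaussian states, and noted the same scaling for Fock states. Gagatsos~\cite{Gagatsos} bounded $\delta$ by the spread of the Husimi function, which can be arbitrarily large. The only state-independent finite-time bound known to us is the trace-norm estimate $1+\delta\le s^{-m}$ for $m$ modes, which follows from the Cordes--Kato argument (see Ref.~\cite{Derezinski}). Here $s=(2\nb+1)(\ee^{2\tau}-1)$, and $\tau$ is the dimensionless time.

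In this work we determine the largest surviving negativity up to an absolute constant. For $0<s\le1$,
\begin{equation}\label{eq:main}
\frac{2}{\pi}\,s^{-m/2}\;\le\;\sup_{\hat\rho}\,[1+\delta(\tau)]\;\le\;s^{-m/2},
\end{equation}
where the supremum runs over all initial states. The half-life of a large single-mode negativity therefore obeys an inverse-square bound for every state. We then resolve Eq.~(\ref{eq:main}) by patch size, which replaces the approximate law of Ref.~\cite{Akhtar} with the inequality (\ref{eq:patch}), valid for patches of any shape and with optimal exponents. Finally, we obtain the finite-time relation (\ref{eq:entropy}) between negativity and entropy.

Our tool is a pointwise duality between the scales $s$ and $1/s$. Global forms of this reciprocity are known: the Fourier invariance of pure-state correlations~\cite{Ozorio}, the scaling relation for teleportation fidelity~\cite{Scott}, and the symmetry of purity about $50\%$ loss~\cite{Lupu}. Quadratic identities for $W$~\cite{Janssen} and the two-copy beam-splitter method~\cite{Lupu} are also established. The new step is to average the squared Wigner function over a window of one particular width, for which the result is the square of a probability density when the initial state is pure.

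Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:cases} treats two specific families of states, Sec.~\ref{sec:general} proves the general bounds, and Sec.~\ref{sec:summary} summarizes them. Three longer arguments appear in the appendices.

\section{PHASE SPACE AND THE RESERVOIR}\label{sec:setup}

\subsection{Wigner function and its patches}

We set $\hbar=1$, write $\bm r\in\mathbb R^{2m}$ for a phase-space point, and put $r=|\bm r|$. The Gaussians
\begin{equation}
G_s(\bm r)=(\pi s)^{-m}\ee^{-r^2/s}
\end{equation}
satisfy $G_s*G_t=G_{s+t}$. The vacuum has $W=G_1$, and $G_0$ is the Dirac mass. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

Each mode is coupled to the reservoir of Ref.~\cite{Akhtar},
\begin{equation}
\partial_\tau\hat\rho=\sum_{j=1}^m\Big[(\nb+1)\mathcal D[\hat a_j]+\nb\,\mathcal D[\hat a_j^\dagger]\Big]\hat\rho,
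\end{equation}
where $\mathcal D[\hat a]\hat\rho=2\hat a\hat\rho\hat a^\dagger-\hat a^\dagger\hat a\hat\rho-\hat\rho\hat a^\dagger\hat a$. From now on, $\hat\rho$ without an argument is the initial state. With $w_s=W(\cdot,0)*G_s$, the solution reads~\cite{Akhtar}
\begin{equation}\label{eq:solution}
\begin{gathered}
W(\bm r,\tau)=\ee^{2m\tau}w_s(\ee^{\tau}\bm r),\\
s=(2\nb+1)(\ee^{2\tau}-1).
\end{gathered}
\end{equation}
Hence $1+\delta(\tau)=\|w_s\|_1$. The function $Q=w_1$ is the Husimi density, so $\delta=0$ for $s\ge1$.

For one mode, a \emph{patch} $A$ is a connected component of $\{W(\cdot,\tau)\ne0\}$. It has area $a_A\in(0,\infty]$ and volume $v_A=\int_AW$. We define
\begin{equation}
V(a,\tau)=\sum_{A:\,a_A\le a}|v_A|,\qquad \Tb=s\,\ee^{-2\tau}.
\end{equation}
The corresponding patch of $w_s$ has the same volume and has area $s\,a_A/\Tb$. For $s\le1$ we have $s/2\le\Tb\le s$.

\subsection{Kernels and two copies}

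Let $\hat N$ be the total photon number, $\hat\Pi=(-1)^{\hat N}$ the parity, and $\hat D(\bm r)$ the displacement operator. The Cahill--Glauber kernels~\cite{Cahill}, with ordering parameter $-s$, are
\begin{equation}\label{eq:kernel}
\hat K_s(\bm r)=\frac{\hat D(\bm r)\left(\frac{s-1}{s+1}\right)^{\hat N}\hat D^\dagger(\bm r)}{[\pi(1+s)]^m}.
\end{equation}
For $s,t>0$ they are trace class and satisfy
\begin{equation}\label{eq:facts}
\begin{gathered}
w_s=\tr\hat\rho\hat K_s,\quad \int w_s=1,\quad G_t*\hat K_s=\hat K_{s+t},\\
(2\pi)^m\tr[\hat K_t(0)\hat K_s(\bm r)]=G_{s+t}(\bm r).
\end{gathered}
\end{equation}
Equation~(\ref{eq:kernel}) shows that $\hat K_s\ge0$ for $s\ge1$, and that
\begin{equation}\label{eq:flip}
\hat K_s(0)=s^{-m}\hat K_{1/s}(0)\,\hat\Pi .
\end{equation}
For $s\le1$ this gives $|w_s|\le\tr\hat\rho|\hat K_s|=s^{-m}w_{1/s}$, which is the trace-norm estimate quoted above.

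On two copies of the system, introduce the modes $\hat a_\pm=(\hat a\otimes1\pm1\otimes\hat a)/\sqrt2$. The total photon number equals $\hat N_++\hat N_-$, so
\begin{equation}\label{eq:twocopy}
\hat K_s(\bm r)\otimes\hat K_s(\bm r')=\hat K^+_s\Big(\frac{\bm r+\bm r'}{\sqrt2}\Big)\hat K^-_s\Big(\frac{\bm r-\bm r'}{\sqrt2}\Big).
\end{equation}
The parity $\hat\Pi_-$ of the difference modes exchanges the two copies. Therefore
\begin{equation}\label{eq:swap}
\tr[(\hat O\otimes\hat O')\hat\Pi_-]=\tr\hat O\hat O' .
\end{equation}

\section{SURVIVING STRUCTURE: SPECIFIC CASES}\label{sec:cases}

\subsection{Small patches with lasting negativity}\label{sec:cats}

We first test whether small negative patches at $\tau=0$ force a rapid loss of all negativity. For one mode, write $\bm r=(x,y)$, let $\ket{\bm z}$ be the coherent state centered at $\bm z$, and put $\hat C_\pm(\bm z)=\frac12(\ket{\bm z}\pm\ket{-\bm z})(\bra{\bm z}\pm\bra{-\bm z})$. The Wigner function of $\hat C_\pm$ consists of two positive Gaussian lobes at $\pm\bm z$ and the fringes $\pm G_1(\bm r)\cos[2(z_xy-z_yx)]$. Mix four such cats with a single photon:
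\begin{align}
\aleph\hat\rho={}&\ket1\!\bra1+\hat C_+(X_0,0)+\hat C_+(0,X_0)\nonumber\\
&+\tfrac12\hat C_-(X_0,X_0)+\tfrac12\hat C_-(X_0,-X_0),
\end{align}
where $\aleph=4+2\ee^{-X_0^2}-\ee^{-2X_0^2}\ge4$. The photon contributes $(2r^2-1)G_1$, so
\begin{equation}
\aleph W=G_1\big[2r^2-4\sin^2(X_0x)\sin^2(X_0y)\big]+\Lambda ,
\end{equation}
where $\Lambda>0$ collects the lobes. Every negative patch lies in a square of side $\pi/X_0$, and $\delta(0)\le2$.

Now fix $0<s<1$ and let $X_0\to\infty$. After convolution with $G_s$, each fringe term has $L^1$ norm at most $\ee^{-sX_0^2/(1+s)}$, and the lobes leave every bounded region. Thus $\delta(\tau)$ tends to one quarter of the negativity of the evolved single photon. That limit is positive, because the photon has $w_s(0)=(s-1)/[\pi(1+s)^2]<0$.

A fixed fraction of the negativity therefore survives to any given $s<1$, however small the initial negative patches are. For this reason, our general law will refer to the patches present at the time of observation.

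\subsection{Random superpositions}\label{sec:random}

The states that will establish optimality are random. Given a density operator $\hat\sigma=\sum_np_n\ket n\!\bra n$ of finite energy, let
\begin{equation}
\ket\psi=\sum_n\sqrt{p_n}\,g_n\ket n,\qquad \xi(\bm r)=\bra\psi\hat K_s(\bm r)\ket\psi,
\end{equation}
with independent standard complex Gaussians $g_n$. Then $\E\|\psi\|^2=1$, and the normalized state has $w_s=\xi/\|\psi\|^2$. Put $\hat B(\bm r)=\hat\sigma^{1/2}\hat K_s(\bm r)\hat\sigma^{1/2}$. The field $\xi$ has mean $\tr\hat B(\bm r)$ and covariance $\tr\hat B(\bm r)\hat B(\bm r')$.

Diagonalizing $\hat B(\bm r)$ shows that $\xi(\bm r)$ is distributed as $\sum_jb_jZ_j$. Here the $b_j$ are the eigenvalues, and the $Z_j$ are independent exponential variables of mean one. Hence
\begin{equation*}
|\E\,\ee^{\mathrm it\xi}|=\prod_j(1+b_j^2t^2)^{-1/2}\le(1+t^2\tr\hat B^2)^{-1/2}.
\end{equation*}
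As in Haagerup's treatment of the Khintchine inequality~\cite{Haagerup}, we write $|\xi|=\frac2\pi\int_0^\infty(1-\cos t\xi)\,t^{-2}\dd t$. Since $\int_0^\infty[1-(1+t^2)^{-1/2}]\,t^{-2}\dd t=1$, we obtain
\begin{equation}\label{eq:khin}
\E|\xi(\bm r)|\ge\frac2\pi\sqrt{\tr\hat B(\bm r)^2}.
\end{equation}

Take for $\hat\sigma$ the thermal state $\hat\sigma_\nu=(2\pi)^m\hat K_\nu(0)$, which has $(\nu-1)/2$ photons per mode. Equations~(\ref{eq:twocopy}) and (\ref{eq:swap}) split the covariance into a trace over the sum modes and a trace over the difference modes. In the second trace, Eq.~(\ref{eq:flip}) gives $\hat\Pi\hat\sigma_\nu=\nu^{-m}(2\pi)^m\hat K_{1/\nu}(0)$. By Eq.~(\ref{eq:facts}),
\begin{multline}\label{eq:cov}
\tr\hat B(\bm r)\hat B(\bm r')\\
=\nu^{-m}G_{\nu+s}\Big(\frac{\bm r+\bm r'}{\sqrt2}\Big)G_{s+1/\nu}\Big(\frac{\bm r-\bm r'}{\sqrt2}\Big).
\end{multline}
At $\bm r'=\bm r$ this equals $[(\nu+s)/(1+\nu s)]^mG_{\nu+s}(\bm r)^2$.

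We pass from averages to individual states by a \emph{selection argument}: if $\E F\ge\E H$ and $\E H$ is finite, then $F\ge H$ with positive probability. Integrate Eq.~(\ref{eq:khin}), take $F=\|\xi\|_1$, and take $H$ proportional to $\|\psi\|^2$. For every $\nu\ge1$ and $s>0$, this gives a pure state of finite energy with
\begin{equation}\label{eq:lower}
1+\delta(\tau)\ge\frac2\pi\Big(\frac{\nu+s}{1+\nu s}\Big)^{m/2}.
\end{equation}

\section{BOUNDS FOR ARBITRARY STATES}\label{sec:general}

Throughout this section $\hat\rho$ is any density operator and $0<s\le1$.

\subsection{Duality of fine and coarse scales}

By Eq.~(\ref{eq:twocopy}),
\begin{equation*}
w_s(\bm r)^2=\tr[(\hat\rho\otimes\hat\rho)\hat K_s^+(\sqrt2\bm r)\hat K_s^-(0)].
\end{equation*}
Convolution with $G_\lambda$ in $\bm r$ is convolution with $G_{2\lambda}$ in $\sqrt2\bm r$. It replaces $\hat K^+_s$ by $\hat K^+_{s+2\lambda}$ and leaves the difference modes unchanged. We choose
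\begin{equation}
\lambda=\frac{1-s^2}{2s},\qquad\text{so that}\quad s+2\lambda=\frac1s .
\end{equation}
Applying Eq.~(\ref{eq:flip}) to the difference modes then gives
\begin{equation*}
(G_\lambda*w_s^2)(\bm r)=s^{-m}\tr[(\hat\rho\otimes\hat\rho)\hat K^+_{1/s}(\sqrt2\bm r)\hat K^-_{1/s}(0)\hat\Pi_-].
\end{equation*}
Both kernels now carry the same index, so Eq.~(\ref{eq:twocopy}) recombines them into $\hat K_{1/s}(\bm r)\otimes\hat K_{1/s}(\bm r)$. Equation~(\ref{eq:swap}) yields the duality
\begin{equation}\label{eq:duality}
\begin{aligned}
(G_\lambda*w_s^2)(\bm r)&=s^{-m}\tr\big[(\hat\rho\hat K_{1/s}(\bm r))^2\big]\\
&\le s^{-m}\,w_{1/s}(\bm r)^2 .
\end{aligned}
\end{equation}
The inequality holds because $\hat\rho^{1/2}\hat K_{1/s}\hat\rho^{1/2}\ge0$. For a pure state this operator has rank at most one, and equality holds. The local root-mean-square height of the surviving fringes is then exactly $s^{-m/2}$ times the coarse-grained probability density $w_{1/s}$.

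\subsection{Largest surviving negativity}

The Cauchy--Schwarz inequality and Eq.~(\ref{eq:duality}) give the local bound
\begin{equation}\label{eq:local}
G_\lambda*|w_s|\le(G_\lambda*w_s^2)^{1/2}\le s^{-m/2}\,w_{1/s}.
\end{equation}
Both $G_\lambda$ and $w_{1/s}$ integrate to one. Therefore
\begin{equation}\label{eq:upper}
1+\delta(\tau)\le\big[(2\nb+1)(\ee^{2\tau}-1)\big]^{-m/2}.
\end{equation}
Letting $\nu\to\infty$ in Eq.~(\ref{eq:lower}) completes the proof of Eq.~(\ref{eq:main}).

The factor $2/\pi$ does not depend on $m$, so the largest logarithmic negativity per mode is determined exactly:
\begin{equation}
\lim_{m\to\infty}\frac1m\sup_{\hat\rho}\ln[1+\delta(\tau)]=\frac12\ln\frac1s .
\end{equation}
For pure loss with transmissivity $\eta=\ee^{-2\tau}\ge1/2$, the right-hand side is $\frac12\ln[\eta/(1-\eta)]$.

Equation~(\ref{eq:upper}) also limits the half-life of a finite negativity $\delta(0)>0$. We have $\delta(\tau)\le\delta(0)/2$ once $s^{-m/2}\le1+\delta(0)/2$. Since $s\ge2(2\nb+1)\tau$, every state obeys
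\begin{equation}\label{eq:half}
\tau_{1/2}\le\frac{[1+\delta(0)/2]^{-2/m}}{2(2\nb+1)} .
\end{equation}
For $m=1$ this is the scaling found for cubic Gaussian states in Ref.~\cite{Arnhem}. There the time refers to purity, to which we return in Sec.~\ref{sec:entropy}.

The bound is restrictive at realistic noise levels. After $10\%$ loss, no single-mode state has $\delta>2$. For the settings $\nb=0.5$ and $\tau=0.12$ of Ref.~\cite{Akhtar}, it gives $\delta<0.36$, regardless of the amplitude of the compass state and of the number of added or subtracted photons.

The result extends to other Gaussian environments. Consider a channel that maps $\bm r$ to $\mathsf X\bm r$, with $\mathsf X$ invertible, and adds Gaussian noise of covariance $\mathsf Y/2>0$. Let $s_j$ be the symplectic eigenvalues of $\mathsf X^{-1}\mathsf Y\mathsf X^{-\top}$. By Williamson's theorem, a Gaussian unitary on the input and a linear change of variables reduce the channel to convolution with $G_{s_j}$ in mode $j$. All kernel identities above factorize over the modes. For the upper bound, replace each $s_j>1$ by $1$, since further smoothing cannot increase the $L^1$ norm. For the lower bound, take $\nu_j=1$ in those modes and $\nu_j\to\infty$ in the others. Equation~(\ref{eq:main}) then holds with $s^{-m/2}$ replaced by $\prod_j\max(1,s_j^{-1/2})$.

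\subsection{Patch sizes}\label{sec:patches}

We now set $m=1$ and ask how much volume small patches can carry. The function $w_s=w_{s/2}*G_{s/2}$ is smooth and vanishes at infinity.

A first bound follows from Talenti's level-set method~\cite{Talenti}. Let $A$ be a positive patch of $w_s$ with finite area $|A|$, and let $A_t=A\cap\{w_s>t\}$. For almost every $t>0$, this set is bounded and has a smooth boundary. The isoperimetric inequality, the Cauchy--Schwarz inequality, and the divergence theorem give
\begin{align*}
4\pi|A_t|&\le\oint_{\partial A_t}\frac{\dd l}{|\nabla w_s|}\oint_{\partial A_t}|\nabla w_s|\,\dd l\\
&\le\oint_{\partial A_t}\frac{\dd l}{|\nabla w_s|}\int_A|\nabla^2w_s| .
\end{align*}
Integrating over $t$ with the coarea formula gives $4\pi|v_A|\le|A|\int_A|\nabla^2w_s|$, and the same holds for negative patches. Next, $\|\nabla^2G_t\|_1=8/(\ee t)$. Writing $w_s=w_{s/3}*G_{2s/3}$ and using Eq.~(\ref{eq:upper}), we find $\|\nabla^2w_s\|_1\le12\sqrt3\,\ee^{-1}s^{-3/2}$. Summing over the patches, with $|A|=s\,a_A/\Tb$, we obtain
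\begin{equation}\label{eq:linear}
\sum_A|v_A|\,\frac{\Tb}{a_A}\le\frac{3\sqrt3}{\pi\ee}\,s^{-1/2}<0.61\,s^{-1/2}.
\end{equation}

The optimal power of the area is larger. To reach it we need an estimate proved in Appendix~\ref{app:count}. Let $f$ be a smooth real function on the plane that vanishes at infinity. In each patch $A$ of $f$, choose a point $\bm p_A$ where $|f|$ takes its maximum $h_A$ over $A$. For a unit square $U$, let $\|f\|_U$ be the largest absolute value of a directional derivative of order $0,1,\dots,13$ within distance one of $U$. Then
\begin{equation}\label{eq:count}
\sum_{A:\,\bm p_A\in U}\frac{h_A}{|A|}\le C\|f\|_U .
\end{equation}

Apply this to $f(\bm u)=s\,w_s(\sqrt s\,\bm u)$, whose patches have volumes $v_A$ and areas $|A|=a_A/\Tb$. We have $f=g*G_{1/2}$ with $g(\bm u)=s\,w_{s/2}(\sqrt s\,\bm u)$, and Eq.~(\ref{eq:upper}) gives $\|g\|_1\le\sqrt{2/s}$. Summing over the squares of the integer grid,
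\begin{equation*}
\sum_U\|f\|_U\le\|g\|_1\sup_{\bm z}\sum_U\|G_{1/2}(\cdot-\bm z)\|_U\le Cs^{-1/2}.
\end{equation*}
Since $|v_A|\le h_A|A|$, it follows that $\sum_A|v_A|(\Tb/a_A)^2\le Cs^{-1/2}$. In particular, every state satisfies
\begin{equation}\label{eq:patch}
V(a,\tau)\le C\Big(\frac a{\Tb}\Big)^{2}s^{-1/2}\qquad\text{for all }a>0 .
\end{equation}
This is a precise form of the statement that smaller features disappear sooner. The total volume in patches of area at most $a$ is below a threshold $V_0$ whenever $C(a^2/V_0)^{2/5}\le s\le1$. No assumption is made about the shapes of the patches, or about how they merge and split.

The power $2$ cannot be raised at any $s<1$. The state $p\ket1\!\bra1+(1-p)\ket0\!\bra0$ has
\begin{equation*}
w_s=\frac{2p\,(r^2-r_0^2)}{(1+s)^2}\,G_{1+s},\quad r_0^2=(1+s)\Big(1-\frac{1+s}{2p}\Big).
\end{equation*}
As $p$ decreases to $(1+s)/2$, the negative disk shrinks to a point. Its area is of order $r_0^2$ and its volume is of order $r_0^4$.

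The factor $s^{-1/2}$ cannot be lowered either. Appendix~\ref{app:many} shows that for every sufficiently small $s$ some pure state has
\begin{equation}\label{eq:many}
V(9\pi\Tb,\tau)\ge c\,s^{-1/2}.
\end{equation}

\subsection{Negativity and linear entropy}\label{sec:entropy}

Finally, we show that a state can approach the ceiling (\ref{eq:upper}) only by becoming mixed. For one mode and $0<s<1$, let $S(\tau)=1-\tr\hat\rho(\tau)^2$ and $\varepsilon=\min\{1,S(\tau)+2s\}$. We claim that
\begin{equation}\label{eq:entropy}
s\,[1+\delta(\tau)]^2\le16\,\varepsilon\ln(\ee/\varepsilon).
\end{equation}
Put $\ell=\ln(\ee/\varepsilon)$. By Eq.~(\ref{eq:upper}) we may assume that $\varepsilon\ell<1/16$, which implies $\ell>3$.

We first localize the state. Let $P=2\pi\int w_s^2$ and $L=(1-s)/s$. Convolution contracts the $L^2$ norm, so $P\le\tr\hat\rho^2\le1$. Equation~(\ref{eq:solution}) gives $P=\ee^{-2\tau}(1-S)$, and $\ee^{2\tau}\le1+s$ then gives $(1-s)P\ge1-\varepsilon$. Integrating Eq.~(\ref{eq:duality}) and using $w_{1/s}=Q*G_L$,
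\begin{equation*}
P\le\frac{2\pi}s\int Q\,(Q*G_{2L})\le\frac{2\pi}s\max(Q*G_{2L}).
\end{equation*}
Displace the state so that this maximum is at the origin. Then
\begin{equation}\label{eq:localized}
\int Q\,\ee^{-r^2/2L}\ge(1-s)P\ge1-\varepsilon .
\end{equation}

Next we localize $w_s^2$. Let $\kappa=(1-s)/(1+s)$ and $\hat F=\kappa^{\hat N}=\pi(1+1/s)\hat K_{1/s}(0)$. Jensen's inequality and Eq.~(\ref{eq:localized}) give
\begin{equation*}
\kappa\tr\hat\rho\hat F=\int Q\,\ee^{-r^2/L}\ge(1-\varepsilon)^2 .
\end{equation*}
Expanding in $1-\hat F\ge0$ gives $\tr(\hat\rho\hat F)^2\ge\tr\hat\rho^2-2\tr\hat\rho(1-\hat F)$. The equality in Eq.~(\ref{eq:duality}), taken at the origin, now yields
\begin{align*}
2\pi\int w_s^2\,\ee^{-r^2/\lambda}&=\kappa\tr(\hat\rho\hat F)^2\\
&\ge\kappa(P-2)+2(1-\varepsilon)^2\ge P-4\varepsilon .
\end{align*}
Hence $2\pi\int w_s^2\,(1+\varepsilon-\ee^{-r^2/\lambda})\le5\varepsilon$.

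We split the plane at $R^2=4L\ell\le8\lambda\ell$. Inside the disk, the Cauchy--Schwarz inequality gives
\begin{equation*}
\Big(\int_{r\le R}|w_s|\Big)^2\le\frac{5\varepsilon\lambda}{2}\int_0^{8\ell}\!\frac{\dd t}{1+\varepsilon-\ee^{-t}}\le\frac{45\,\varepsilon\ell}{4s},
\end{equation*}
because the last integral is at most $8\ell+\ln(2/\varepsilon)\le9\ell$ and $\lambda\le1/(2s)$.

A Gaussian centered outside the disk has at least half of its weight outside the disk. Equation~(\ref{eq:local}) therefore gives
\begin{equation*}
\int_{r>R}|w_s|\le2\int_{r>R}G_\lambda*|w_s|\le\frac2{\sqrt s}\int_{r>R}Q*G_L .
\end{equation*}
By Eq.~(\ref{eq:localized}), the weight of $Q$ beyond $R/2$ is at most $\varepsilon/(1-\ee^{-3/2})$. The weight of $G_L$ beyond $R/2$ is $\varepsilon/\ee$. Their sum is below $2\varepsilon$, so the outer region contributes at most $4\varepsilon/\sqrt s\le\frac13\sqrt{\varepsilon\ell/s}$. Since $\sqrt{45}/2+1/3<4$, Eq.~(\ref{eq:entropy}) follows.

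The logarithm is necessary. Appendix~\ref{app:log} gives, for every $s\le1/2$, a pure state with
\begin{equation}\label{eq:logsharp}
s\,[1+\delta(\tau)]^2\ge c\,\varepsilon\ln(\ee/s)\ge c\,\varepsilon\ln(\ee/\varepsilon).
\end{equation}

\section{SUMMARY}\label{sec:summary}

We derived a pointwise identity between the fine and coarse scales of a Wigner function and used it to bound the structure that survives a heat reservoir. The largest possible value of $1+\delta$ is $s^{-m/2}$ to within a factor $2/\pi$, which is the square root of the trace-norm estimate. For one mode, the volume in small patches is bounded quadratically in their area, and a large surviving negativity requires a definite linear entropy. These results make the conclusion of Ref.~\cite{Akhtar} rigorous at finite times and extend it to mixed states, provided that patch sizes are measured at the time of observation.

Some questions remain open. We have not found the exact constant between $2/\pi$ and $1$ in Eq.~(\ref{eq:main}), and our near-optimal states come from an existence argument and depend on $s$. The two exponents in Eq.~(\ref{eq:patch}) are optimal separately, but we do not know whether the bound is attained when $a/\Tb$ and $s$ tend to zero together. The patch and entropy bounds have been proved only for one mode.

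\appendix

\section{Counting peaks}\label{app:count}

We prove Eq.~(\ref{eq:count}). By scaling we may assume $\|f\|_U\le1$, and by symmetry it suffices to treat positive patches. The first step is the polynomial-approximation count of Yomdin~\cite{Yomdin}, developed further in Ref.~\cite{Buhovsky}. Related bounds on sums of peak heights appear in Ref.~\cite{Polterovich}.

\emph{Step 1.} Let $t\in\mathbb R$ and $0<\beta\le1$. Suppose that $n$ points of $U$ lie in distinct components of $\{f>t\}$, and that $f\ge t+\beta$ at each of them. Then $n\le C\beta^{-2/13}$.

To see this, divide $U$ into $\lceil\beta^{-1/13}\rceil^2$ equal squares. On each square, $f$ differs by less than $\beta/3$ from its Taylor polynomial $\phi$ of degree $12$ about the center. The part of the square where $\phi\ge t+\beta/2$ is contained in $\{f>t\}$, and it contains all the given points of that square. These points thus lie in distinct components of that part. A planar set defined by polynomial inequalities has a number of components bounded in terms of the number and the degrees of the polynomials alone~\cite{Milnor}. This proves the claim.

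\emph{Step 2.} Consider a peak $\bm p_A\in U$ of height $h\le1$. Its Hessian has eigenvalues $-\mu_1$ and $-\mu_2$, with $0\le\mu_1\le\mu_2\le1$. In the principal axes, for $|\bm\zeta|\le1$,
\begin{equation}\label{eq:taylor}
\Big|f(\bm p_A+\bm\zeta)-h+\frac{\mu_1\zeta_1^2+\mu_2\zeta_2^2}2\Big|\le\frac{|\bm\zeta|^3}6 .
\end{equation}
Hence $f\ge h/3$ on the ellipse with semiaxes $\min(\sqrt{h/\mu_1},h^{1/3})$ and $\sqrt h$. This ellipse lies in $A$, so
\begin{equation}\label{eq:theta}
\theta_A:=\frac{\pi h}{|A|}\le\max(\sqrt{\mu_1},h^{1/6})\le1 .
\end{equation}

\emph{Step 3.} For $0<\theta<1$, let $n(\theta)$ be the number of peaks in $U$ with $\theta_A>\theta$, and put $\beta=\theta^6/6$. Those with $h\ge\beta$ are counted by Step 1 with $t=0$.

For the others, Eq.~(\ref{eq:theta}) forces $\mu_1>\theta^2$. Equation~(\ref{eq:taylor}) then gives $f<\beta-3\beta+\beta=-\beta$ on the circle $|\bm\zeta|=\theta^2$. Inside this circle, the second derivative along each ray from $\bm p_A$ is at most $-\mu_1+\theta^2<0$, so there is no other critical point. These peaks therefore lie in distinct components of $\{f>-\beta\}$, and Step 1 applies with $t=-\beta$.

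Altogether $n(\theta)\le C\theta^{-12/13}$. Thus $\sum_A\theta_A=\int_0^1n(\theta)\,\dd\theta\le C$, which proves Eq.~(\ref{eq:count}).

\section{States with many small patches}\label{app:many}

We prove Eq.~(\ref{eq:many}) with the barrier method of Nazarov and Sodin~\cite{Nazarov}. Take the random state of Sec.~\ref{sec:random} with $m=1$ and $\nu=1/s$. For $|\bm z|\le1$ and $|\bm u|\le3$, define
\begin{equation*}
\Phi(\bm u)=\sqrt2\,\pi s^{-1/2}\,\xi(\bm z/\sqrt s+\sqrt s\,\bm u).
\end{equation*}
Its mean is uniformly $O(\sqrt s)$. By Eq.~(\ref{eq:cov}), its covariance is
\begin{equation*}
\frac1{1+s^2}\exp\Big[-\frac{|2\bm z+s(\bm u+\bm u')|^2}{2(1+s^2)}-\frac{|\bm u-\bm u'|^2}4\Big].
\end{equation*}

Let $s\to0$ and $\bm z\to\bm z_0$ along any sequence. A fixed real linear combination of values of $\Phi$ is distributed as $\sum_jb_jZ_j$. Here $\max_j|b_j|=O(\sqrt s)$, because $\|\hat\sigma_\nu\|\le2s$ and $\|\hat K_s\|\le1/\pi$. Lyapunov's central limit theorem makes the finite-dimensional distributions asymptotically Gaussian.

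The derivatives of the covariance are uniformly bounded, so $\Phi-\E\Phi$ has bounded mean-square Sobolev norm $H^2$ on the disk. In two dimensions, $H^2$ embeds compactly into the continuous functions, which gives tightness. Thus $\Phi$ converges in law, in the uniform norm, to the centered Gaussian field with covariance $\ee^{-2|\bm z_0|^2}\ee^{-|\bm u-\bm u'|^2/4}$.

The support of this Gaussian law is the closed linear span of the functions $\bm u\mapsto\ee^{-|\bm u-\bm u'|^2/4}$~\cite{Bogachev}. Taking the Laplacian in $\bm u'$ at the origin shows that the support contains $2(1-u^2/4)\ee^{-u^2/4}$. This function belongs to the open set
\begin{equation*}
\mathcal O=\{\Phi>1\text{ for }|\bm u|\le1,\ \ \Phi<0\text{ for }|\bm u|=3\},
\end{equation*}
so $\mathcal O$ has positive probability in the limit. By the portmanteau theorem and the compactness of $\{|\bm z|\le1\}$, we have $\Pr(\mathcal O)\ge c$ for all small $s$, uniformly in $\bm z$.

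Choose at least $cs^{-2}$ points $\bm z$ of the unit disk with mutual distances above $6s$. The corresponding disks in $\bm r$ are disjoint. Whenever $\mathcal O$ occurs, its disk contains a patch of $\xi$ with area at most $9\pi s$ and volume at least $s^{3/2}/\sqrt2$. The expected total volume of these patches is at least $cs^{-1/2}\,\E\|\psi\|^2$. The selection argument gives Eq.~(\ref{eq:many}).

\section{Necessity of the logarithm}\label{app:log}

Let $s\le1/2$ and $J=\lfloor\log_2(1/s)\rfloor$. Use the random state of Sec.~\ref{sec:random} with
\begin{equation*}
\hat\sigma=p\ket0\!\bra0+\hat\sigma',\qquad\hat\sigma'=\sum_{j=1}^J2^{-j-1}\hat\sigma_{2^j},
\end{equation*}
where normalization fixes $p>1/2$. Dropping nonnegative terms gives $\tr\hat B^2\ge\bra0\hat K_s\hat\sigma'\hat K_s\ket0$. From Eq.~(\ref{eq:kernel}),
\begin{equation*}
\hat K_s(\bm r)\ket0=\frac{\ee^{-sr^2/(1+s)^2}}{\pi(1+s)}\Ket{\frac{2\bm r}{1+s}},
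\end{equation*}
while $\bra{\bm z}\hat\sigma_\nu\ket{\bm z}=2\pi G_{\nu+1}(\bm z)$. On the annulus $2^{j-1}<r^2\le2^j$ we have $sr^2\le1$, so the $j$th term of $\hat\sigma'$ gives $\tr\hat B^2\ge c\,4^{-j}$. This annulus has area $\pi2^{j-1}$. Summing Eq.~(\ref{eq:khin}) over the $J$ annuli yields $\E\|\xi\|_1\ge cJ$.

On the other hand, $\E\bra\psi(2\hat N+1+J)\ket\psi=p+3J/2\le3J$. The selection argument gives a normalized pure state whose energy $\mathcal E=\langle2\hat N+1\rangle$ satisfies $1+\delta(\tau)\ge c(\mathcal E+J)$. In particular,
\begin{equation}\label{eq:JE}
[1+\delta(\tau)]^2\ge cJ\mathcal E .
\end{equation}

For a pure state, $\pi\int|\nabla W|^2=(\Delta x)^2+(\Delta y)^2\le\mathcal E$~\cite{Scott}. Plancherel's theorem and $\ee^{-sk^2/2}\ge1-sk^2/2$ then give $S(\tau)\le1-P\le s\mathcal E$. Hence $2s\le\varepsilon\le3s\mathcal E$. Since $J\ge c\ln(\ee/s)$, Eq.~(\ref{eq:JE}) implies Eq.~(\ref{eq:logsharp}).

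\section*{DATA AVAILABILITY}
All results are analytical, and no data were generated.

\end{document}
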